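\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Dti}{-\partial_x^2}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

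\begin{document}

\title[Completeness of Airy asymptotics in domain truncations]{Completeness of Airy asymptotics in domain truncations of Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Semor\'adov\'a and Siegl found diverging eigenvalues with Airy asymptotics in domain truncations of Schr\"odinger operators and left open whether their examples have any others. We prove that every diverging eigenvalue branch is an Airy branch in all the truncation problems that they computed, and for a class of analytic potentials on a half-line. For $C^1$ potentials, we obtain the Airy eigenvalues under weaker conditions and show that they are the only ones in a region along the imaginary axis.
\end{abstract}

\maketitle

\section{Introduction}

Domain truncation is the usual first step in computing the spectrum of a Schr\"odinger operator on an unbounded domain. If the potential is complex, it also creates eigenvalues which are unrelated to the original operator. The aim of this paper is to identify all of them in one dimensional and radial problems. We explain the question for the imaginary oscillator $-\Delta+\ii|x|^2$ outside the unit ball in $\R^d$, truncated to the annuli $1<|x|<s$. On spherical harmonics of degree $m$, the truncations reduce to the Dirichlet realizations of
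\begin{equation}\label{T.intro}
T_s=-\partial_r^2+\ii r^2+\frac{c_m}{r^2},\qquad c_m=\frac{(d-1)(d-3)}4+m(m+d-2),
\end{equation}
in $L^2((1,s))$. This approximation of the operator $T_\infty$ in $L^2((1,\infty))$ is spectrally exact, see \cite{BM,BST}. In addition, Semor\'adov\'a and Siegl \cite{SS} proved that $T_s$ has the diverging eigenvalues
\begin{equation}\label{la.intro}
\la_k(s)=\ii s^2+(2s)^{\frac23}\big(\ov{\nu_k}+\BigO_{k,m}(s^{-\frac43})\big),\qquad s\to\infty,
\end{equation}
where $\{\nu_k\}$ are the Dirichlet eigenvalues of $\Dti+\ii x$ in $L^2(\R_+)$. Their main results, \cite[Thms.~5.4, 5.7]{SS}, give such formulas for general potentials. They plotted the eigenvalue trajectories for \eqref{T.intro} and for the potentials $\ii x$, $\ii x^3$ and $\ii\e^x$ on $(-s,s)$. Whether the formulas describe \emph{all} diverging eigenvalues in these examples is stated as an open problem in \cite[Sec.~1]{SS}.

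Every $T_s$ has infinitely many eigenvalues, so the problem cannot concern arbitrary diverging sequences of them. We read it, like the plots, as a problem about trajectories. A \emph{branch} is a continuous function $\la:[s_0,\infty)\to\C$ with $\la(s)\in\sigma(T_s)$; after a collision of eigenvalues it may continue along any of them. Every eigenvalue of $T_{s_0}$ lies on a branch, since on a fixed interval $T_s$ becomes a multiple of the Laplacian plus a bounded potential, both continuous in $s$.

Our main result, Theorem~\ref{thm:main}, gives a positive answer in all four examples. For \eqref{T.intro}, it says that every branch satisfies
\begin{equation}\label{dich.intro}
\lim_{s\to\infty}\la(s)\in\sigma(T_\infty)\qquad\text{or}\qquad
\la(s)=\la_k(s)\ \text{ for some $k$ and all large $s$}.
\end{equation}
The same alternative holds for a class of analytic potentials $\ii x^\alpha(1+o(1))$, $\alpha\ge1$, on a half-line and, with the conjugate eigenvalues included, for $\ii x^3$ on $(-s,s)$. Without analyticity, Theorem~\ref{thm:Airy} yields the Airy eigenvalues under a weaker condition on the potential than \cite[Thm.~5.7]{SS}, together with a converse in a region along the imaginary axis.

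For homogeneous potentials, the limit $s\to\infty$ is a semiclassical limit. The eigenvalues closest to the imaginary axis are then well understood, see \cite{Almog,BHHR,AH,ABM} and the resolvent estimates in \cite{AS}; our proof of Theorem~\ref{thm:Airy} combines the rescaling idea of \cite{Almog,BHHR} with Weyl's limit point argument. For piecewise linear and for analytic potentials, the rest of the rescaled spectrum is known to accumulate on a graph, with a quantization rule on each edge, see \cite{Red,Shk,ST1}. For $\ii x^3$, a secular equation for the real eigenvalues was derived formally in \cite{BJ}, and the graph and the motion along its edges were studied in \cite{GS}. These results locate the spectrum for each large $s$, but they do not follow a branch through the vertex $z_*$ of the graph. A branch which stayed near the vertex would diverge like $z_*s^\alpha$ and violate \eqref{dich.intro}. To our knowledge, the motion of individual eigenvalues has been determined only for the potential $\ii x$, see \cite{ST2}.

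Excluding such branches is the main new step. Where three edges meet, we use a winding number argument in the spirit of Poincar\'e and Bendixson. For $\ii x^3$, four edges meet and non-real eigenvalues may return to the real axis; here we find barriers which a branch cannot cross. We do not know whether \eqref{dich.intro} holds for non-analytic potentials. Odd powers other than $x$ and $x^3$, and the multidimensional domains with corners of \cite{SS}, are not treated.

Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:Airy} is proved in Section~\ref{sec:Airy} and Theorem~\ref{thm:main} in Section~\ref{sec:branch}. Section~\ref{sec:ex} returns to the examples. The constants needed for $\ii x^3$ are estimated in the Appendix.

\subsection{Notation}
We write $a\ls b$ if $a\le Cb$ with a constant independent of the relevant parameters, $a\approx b$ if $a\ls b\ls a$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Wronskian is $W(f,g)=fg'-f'g$. Potentials are written as $Q=V+\ii U$, with $V$ and $U$ real on the real axis.

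\section{Preliminaries}\label{sec:prelim}

We consider solutions of
\begin{equation}\label{ode}
-y''+Qy=\la y.
\end{equation}
On the real axis they satisfy
\begin{equation}\label{current}
\big(\Im(\ov yy')\big)'=(U-\Im\la)|y|^2.
\end{equation}

\subsection{The imaginary Airy equation}
The solutions of $-f''+\ii\tau f=\mu f$ that are square integrable at $\tau=-\infty$ are the multiples of
\[
\psi(\tau,\mu)=\Ai\big(-\e^{-\ii\pi/6}\tau-\e^{\ii\pi/3}\mu\big).
\]
The zeros of $\psi(0,\cdot)$ are simple. They are the numbers $\ov{\nu_k}$, $k\in\N$, where $\arg\nu_k=\pi/3$ and $-|\nu_k|$ is the $k$-th zero of $\Ai$. No non-trivial solution lies in $L^2(\R)$; see e.g.~\cite{Almog}.

\subsection{Liouville--Green approximation}
Let $\Gamma$ be a piecewise smooth path, possibly unbounded, on which $Q\ne\la$. Let $Q$ be holomorphic near $\Gamma$, except possibly at a finite end point, where $Q$ and $Q'$ have limits. Fix continuous branches of $p=(\la-Q)^{1/2}$ and $p^{-1/2}$, and let $\xi$ be a primitive of $p$. The path is \emph{progressive} if $\Im\xi$ is monotone on it. We put
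\[
\cV(\Gamma)=\int_\Gamma\big|p^{-\frac12}(p^{-\frac12})''\big|\,|\dd x|
\ls\int_\Gamma\left(\frac{|Q''|}{|p|^3}+\frac{|Q'|^2}{|p|^5}\right)|\dd x|.
\]

\begin{lemma}[{\cite[Chap.~6, Thm.~11.1]{Olver}}]\label{lem:LG}
Let $\Gamma$ be progressive and $\cV(\Gamma)<\infty$. For each sign, \eqref{ode} has a solution
\[
w=p^{-\frac12}\e^{\pm\ii\xi}(1+\varrho),\qquad |\varrho(x)|,\ |\varrho'(x)/p(x)|\le\e^{\cV(\Gamma_x)}-1,\qquad x\in\Gamma,
\]
where $\Gamma_x$ is the part of $\Gamma$ between $x$ and the end at which $|\e^{\pm\ii\xi}|$ is smallest.
\end{lemma}

We write $w\simeq p^{-1/2}\e^{\pm\ii\xi}$ if such a representation holds with $\varrho$ and $\varrho'/p$ of order $\eps$, and $[1]$ for any quantity $1+\BigO(\eps)$. If $f\simeq p^{-1/2}\e^{-\ii\xi}$ and $g\simeq p^{-1/2}\e^{\ii\xi}$ at a common point, then $W(f,g)=2\ii[1]$.

\subsection{Curves in the plane}\label{ssec:curves}
The cluster set of a continuous curve $\mu(s)$ as $s\to\infty$ is connected in the Riemann sphere. Hence, if all finite cluster points lie in a closed discrete set, then either $\mu(s)$ converges or $|\mu(s)|\to\infty$.

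The \emph{index} of a closed curve in $\C\setminus\{0,-1\}$ is the pair of its winding numbers about $0$ and $-1$.

\begin{lemma}\label{lem:Jordan}
A closed polygon in $\C\setminus\{0,-1\}$ in general position and with non-zero index has a closed subarc of index $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$.
\end{lemma}
\begin{proof}
Among the finitely many closed subarcs with non-zero index, take one that is minimal with respect to inclusion. Erase its loops one at a time. Each of them has the index of a proper closed subarc, which is zero. What remains is a Jordan curve with the same index. The winding numbers of a Jordan curve lie all in $\{0,1\}$ or all in $\{0,-1\}$.
\end{proof}

\section{Eigenvalues in the Airy region}\label{sec:Airy}

\begin{assumption}\label{asm:Airy}
Let $Q=V+\ii U$ be locally bounded. Suppose that $Q\in C^1([x_1,\infty))$, $U'>0$ on $[x_1,\infty)$ and $U(x)\to\infty$ as $x\to\infty$. Put $\sigma_x=U'(x)^{-1/3}$ and suppose further that
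\begin{enumerate}[\upshape i), wide]
\item $\sigma_x=o(x)$ and, locally uniformly in $\tau\in\R$,
\begin{equation}\label{loc}
\frac{Q'(x+\sigma_x\tau)}{U'(x)}\to\ii,\qquad x\to\infty;
\end{equation}
\item $-\infty<a_n<x_1$, $s_n\to\infty$, and $m_n:=\operatorname{ess\,sup}_{(a_n,x_1)}U$ satisfies
\[
\sigma_{s_n}^2\big(U(s_n)-m_n\big)\to\infty.
\]
\end{enumerate}
Let $T_n=\Dti+Q$ in $L^2((a_n,s_n))$, with the Dirichlet condition at $s_n$ and the Dirichlet or Neumann condition at $a_n$.\hfill$\blacksquare$
\end{assumption}

Condition i) holds if $V'=o(U')$ and $U''=o((U')^{4/3})$, since then the derivative of $\sigma_x$ tends to zero. It implies $\sigma_x^2U(x)\to\infty$, so ii) holds if $m_n\le(1-\delta)U(s_n)$ with some $\delta>0$. Up to reflection and conjugation, the conditions on the potential in \cite[Asm.~5.6]{SS} therefore imply ours. We need neither accretivity nor a global bound on $Q'$. In exchange, we claim no rate of convergence.

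\begin{theorem}\label{thm:Airy}
Let Assumption~\ref{asm:Airy} be satisfied.
\begin{enumerate}[\upshape i), wide]
\item Let $D$ be a disc with no $\ov{\nu_k}$ on its boundary. For large $n$, the eigenvalues of $T_n$ in $Q(s_n)+U'(s_n)^{2/3}D$ are algebraically simple, and they are exactly
\begin{equation}\label{la.Airy}
\la_{k,n}=Q(s_n)+U'(s_n)^{\frac23}\big(\ov{\nu_k}+o(1)\big),\qquad \ov{\nu_k}\in D.
\end{equation}
\item Let $\la_n\in\sigma(T_n)$, $\Im\la_n\ge m_n$ and $\Im\la_n\to\infty$. Define $b_n>x_1$ by $U(b_n)=\Im\la_n$. If
\[
|\la_n-Q(b_n)|\ls U'(b_n)^{\frac23},
\]
then $\la_n=\la_{k_n,n}$ for large $n$, with a bounded sequence $\{k_n\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) We substitute $x=s_n+\sigma_{s_n}\tau$ and $\la=Q(s_n)+\sigma_{s_n}^{-2}\mu$. Then \eqref{ode} becomes $-f''+q_nf=\mu f$, where $q_n(\tau)\to\ii\tau$ locally uniformly, and the left end point tends to $-\infty$. Let $f_n(\cdot,\mu)$ be the solution with fixed Cauchy data satisfying the boundary condition at that end. The eigenvalues, with their algebraic multiplicities, are the zeros of the entire function $f_n(0,\cdot)$.

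Fix $R>0$ and put $\tau_0=-R-2$. By the monotonicity of $U$ and condition ii), $\Im(q_n(\tau)-\mu)\le-1$ for $|\mu|<R$, $\tau\le\tau_0$ and large $n$. Thus \eqref{current} gives
\begin{equation}\label{Weyl}
\int_{\tau<\tau_0}|f_n|^2\,\dd\tau\le|f_n(\tau_0)f_n'(\tau_0)|;
\end{equation}
in particular $f_n(\tau_0,\mu)\neq0$. Let $\mu_n\to\mu$ with $|\mu|<R$, and normalize the Cauchy data of $f_n(\cdot,\mu_n)$ at $\tau_0$ to unit length. Any limit of a subsequence is a non-trivial solution of the Airy equation satisfying \eqref{Weyl}. It is therefore a multiple of $\psi(\cdot,\mu)$, and it does not vanish at $\tau_0$. Hence
\[
\frac{f_n(0,\mu)}{f_n(\tau_0,\mu)}\to\frac{\psi(0,\mu)}{\psi(\tau_0,\mu)}
\]
locally uniformly in $|\mu|<R$, and Hurwitz's theorem applies.

ii) The function $U-\Im\la_n$ is non-positive to the left of $b_n$ and positive to the right. For an eigenfunction, $\Im(\ov yy')$ vanishes at both end points. So \eqref{current} shows that $b_n<s_n$. We now rescale at $b_n$ instead of $s_n$. The new spectral parameter is bounded, and \eqref{current} shows that the rescaled eigenfunction satisfies
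\[
\int|\Im q_n|\,|f_n|^2\,\dd\tau\le2|f_n(0)f_n'(0)|.
\]
Suppose that $(s_n-b_n)/\sigma_{b_n}\to\infty$ along a subsequence. Normalizing the Cauchy data at $0$ and passing to a limit, we get a non-trivial solution of the Airy equation in $L^2(\R)$, which is impossible. Thus $s_n-b_n\ls\sigma_{b_n}$. By \eqref{loc}, $U'(s_n)/U'(b_n)\to1$ and $|\la_n-Q(s_n)|\ls U'(s_n)^{2/3}$, so the claim follows from i).
\end{proof}

\section{Diverging eigenvalue branches}\label{sec:branch}

\begin{assumption}\label{asm:main}
Let $T_s=\Dti+Q$ in $L^2((a,s))$, with the Dirichlet condition at $s$, in one of the following cases.
\begin{enumerate}[wide]
\item[(H)] The point $a\ge0$ is fixed and carries the Dirichlet or Neumann condition, and $Q(x)=\ii x^\alpha+q(x)$ with $\alpha\ge1$. For some $\phi_0\in(\frac{5\pi}{2\alpha+4},\pi)$, the function $q$ is holomorphic near the closed sector $|\arg(x-a)|\le\phi_0$, and $q(x)=o(|x|^\alpha)$ as $x\to\infty$ in it. On $[a,\infty)$, $V$ is bounded and $U$ is strictly increasing.
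\item[(E)] $Q(x)=\ii\e^x$, with the Dirichlet condition at $a=-s$. We put $\alpha=\infty$.
\item[(C)] $Q(x)=\ii x^3$, with the Dirichlet condition at $a=-s$. We put $\alpha=3$.\hfill$\blacksquare$
\end{enumerate}
\end{assumption}

Assumption~\ref{asm:Airy} holds for every sequence $s_n\to\infty$; in (H) this follows from Cauchy's estimates. So for each $k$ and all large $s$ there is a unique eigenvalue
\[
\la_k(s)=Q(s)+U'(s)^{\frac23}\big(\ov{\nu_k}+o(1)\big).
\]
In (H) and (C), the operator $T_\infty$ on the half-line or the line has discrete spectrum, see e.g.~\cite{BST}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asm:main} be satisfied and let $\la(s)$ be a branch of eigenvalues of $T_s$. Then exactly one of the following holds.
\begin{enumerate}[\upshape i), wide]
\item The branch converges. Its limit is an eigenvalue of $T_\infty$ in {\rm(H)} and {\rm(C)}, and it is $0$ in {\rm(E)}.
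\item There is $k\in\N$ such that $\la(s)=\la_k(s)$ for all large $s$ or, in {\rm(C)} only, $\la(s)=\ov{\la_k(s)}$ for all large $s$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section.

\subsection{Reduction to remote branches}

In (C) the spectrum is symmetric about the real axis, so $\Re\la(s)+\ii|\Im\la(s)|$ is also a branch, and it suffices to treat this one. Hence we assume $\Im\la\ge0$ in (C). In all cases, $\Re\la\ge\inf V$ and $U(a)<\Im\la<U(s)$.

Suppose that $\la(s_n)$ converges for some $s_n\to\infty$. As in \eqref{Weyl}, a subsequence of the eigenfunctions, with normalized Cauchy data at a fixed point, converges to a solution that is square integrable at $+\infty$. In (H) this solution satisfies the condition at $a$, and in (C) it is also square integrable at $-\infty$. So in these two cases all finite cluster points of the branch lie in $\sigma(T_\infty)$. By Section~\ref{ssec:curves}, either i) holds or $|\la(s)|\to\infty$.

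In (E), the limit solution is a multiple of the Bessel function $K_{2\ii k}(2\e^{\ii\pi/4}\e^{x/2})$, where $k=\sqrt\la$. For $k\ne0$, it is a combination, with two non-zero coefficients, of the solutions $I_{\pm2\ii k}(2\e^{\ii\pi/4}\e^{x/2})=c_\pm\e^{\pm\ii kx}(1+\BigO(\e^x))$, $c_\pm\ne0$. While $r_1\le|\la|\le r_2$, with fixed $r_2>r_1>0$, the condition at $-s$ thus reads $\e^{2\ii ks}=\Phi(k)(1+o(1))$, where $\Phi$ is continuous and has no zeros. So $ks$ changes by $\BigO(1)$ on any late time interval spent in this set. Consequently $|\la(s)|$ can neither stay in $[r_1,r_2]$ nor rise from $r_1$ to $r_2$ at late times. Hence $\la(s)\to0$ or $|\la(s)|\to\infty$.

Now let $|\la(s)|\to\infty$, and suppose that $\Re\la\ls\langle\Im\la\rangle^{\frac23(1-\frac1\alpha)}$ along a sequence of times. Then $\Im\la\to\infty$ along it. Since $U'\approx U^{1-1/\alpha}$ at $+\infty$, Theorem~\ref{thm:Airy}.ii) shows that $U'(s)^{-2/3}(\la(s)-Q(s))$ has a finite cluster point. By Theorem~\ref{thm:Airy}.i), all its finite cluster points are among the $\ov{\nu_k}$. It therefore converges, and ii) holds.

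In the remaining case, $\Re\la(s)\to\infty$ and
\begin{equation}\label{eps}
\eps:=|\la|^{-\frac12}+\langle\Im\la\rangle^{1-\frac1\alpha}(\Re\la)^{-\frac32}\to0,\qquad s\to\infty.
\end{equation}
We call such a branch \emph{remote}. We have to show that remote branches do not exist, so from now on we assume that $\la=\la(s)$ is one and that $s$ is large.

\subsection{Quantization condition}

On the real axis $\Re(\la-Q)>0$, and we take the principal branch of $p$ there. By Rouch\'e's theorem, $\la-Q$ has a simple zero
\[
x_0=\la^{\frac1\alpha}\e^{-\frac{\ii\pi}{2\alpha}}(1+o(1))\quad\text{in (H), (C)},\qquad x_0=\log\la-\frac{\ii\pi}2\quad\text{in (E)},
\]
which is holomorphic in $\la$. It is never real, so by continuity it lies below the real axis. In (C) we also need the zero $x_-=\la^{1/3}\e^{-5\pi\ii/6}$. Let $x_c=a$ in (H) and (E), and $x_c=0$ in (C). We continue $\xi$ from $x_c$ to these zeros along straight segments and define the \emph{actions}
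\[
S_1=\begin{cases}\xi(x_0)-\xi(a)&\text{in (H), (E)},\\ \xi(x_0)-\xi(x_-)&\text{in (C)},\end{cases}
\qquad S_2=\xi(s)-\xi(x_0),\qquad S_3=\int_a^sp\,\dd x.
\]
In (H) and (E), $S_3=S_1+S_2$. In (C), $S_1$ is a positive multiple of $\la^{5/6}$, and $S_3$ is real for real $\la$, with
\begin{equation}\label{S3.der}
\frac{\partial\Im S_3}{\partial\Im\la}=\Re\int_{-s}^s\frac{\dd x}{2p}>0.
\end{equation}
So $\Im S_1\ge0$ and $\Im S_3\ge0$ in (C).

Relations of the following type are classical in the complex WKB method, cf.~\cite{Shk,ST1,BJ}. We need them uniformly in the whole region \eqref{eps}.

\begin{proposition}\label{prop:quant}
Put $v=\ii\e^{-2\ii S_2}$ and $u=\mp\ii\e^{2\ii S_1}$, with the upper sign for the Dirichlet and the lower sign for the Neumann condition at $a$. Then
\begin{align}
1+u+v&=\BigO(\eps)(1+|u|+|v|)&&\text{in {\rm(H)} and {\rm(E)}},\label{three}\\
1+\e^{2\ii S_1}+v\,(1-\e^{2\ii S_3})&=\BigO(\eps)(1+|v|)&&\text{in {\rm(C)}}.\label{four}
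\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1: the real axis.} Here $|p|^2\approx\Re\la+|U-\Im\la|$. This is $\gs|\la|+|U|$, except where $\Re\la<\Im\la$ and $|U-\Im\la|<\frac12\Im\la$. The non-exceptional points contribute $\BigO(|\la|^{-1/2})$ to $\cV$. At the exceptional points, $|Q'|\approx U'\approx(\Im\la)^{1-1/\alpha}$ and $|Q''|\ls|Q'|^2|p|^{-2}$. Taking $U$ as the variable of integration, we bound their contribution by a multiple of
\[
(\Im\la)^{1-\frac1\alpha}\int_\R\big(\Re\la+|U-\Im\la|\big)^{-\frac52}\dd U\ls\eps.
\]

Define $b\in(a,s)$ by $U(b)=\Im\la$. The function $\Im\xi$ increases to the left of $b$ and decreases to the right. We apply Lemma~\ref{lem:LG} on both sides, with the same Cauchy data at $b$, and get a solution $g\simeq p^{-1/2}\e^{\ii\xi}$ on $[a,\infty)$. The lemma also gives a solution $w_+\simeq p^{-1/2}\e^{-\ii\xi}$ on $[b,\infty)$, whose error vanishes at $+\infty$; this property determines $w_+$.

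\emph{Step 2: a path below $x_0$.} In (H) and (C), let $L$ be the ray $x_c+r\e^{\ii\phi}$, $r\ge0$, where
\[
\phi=-\frac{5\pi}{2\alpha+4}\quad\text{if }\arg\la\le\frac{3\pi}{\alpha+2},\qquad\phi=-\frac{\pi}{2\alpha+4}\quad\text{otherwise}.
\]
In (C) we always have $\phi=-\pi/2$. On $L$,
\begin{equation}\label{ray}
\Big(\frac{\dd\xi}{\dd r}\Big)^2=\e^{2\ii\phi}(\la-Q)=\la\e^{2\ii\phi}-r^\alpha+o(|\la|+r^\alpha).
\end{equation}
The number $\arg\la+2\phi$ stays in a compact subset of $(-2\pi,0)$ in the first case and of $(0,2\pi)$ in the second. So the distance of \eqref{ray} from $[0,\infty)$ is $\gs|\la|+r^\alpha$. Hence $L$ is progressive and $\cV(L)\ls|\la|^{-1/2}$.

In (E), let $L$ run from $-s$ down to $-s-\ii\pi$ and then horizontally to the right. Along both pieces, $\Im\xi$ increases away from the corner, and again $\cV(L)\ls|\la|^{-1/2}$.

In all cases, with $p$ and $\xi$ continued from $x_c$ along $L$, we get a solution $w_0\simeq p^{-1/2}\e^{-\ii\xi}$ on $L$. The region between $L$ and $[x_c,\infty)$ contains $x_0$. It contains no other zero of $\la-Q$; in (H) and (C) this follows from \eqref{ray} and the argument principle.

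\emph{Step 3: $w_+$ on $L$.} Fix $\la$. For large $|x|$ in this region we use the variable
\[
X=\frac{\e^{\ii\pi/4}(x-x_c)^{1+\alpha/2}}{1+\alpha/2}\quad\text{in (H), (C)},\qquad X=2\e^{\ii\pi/4}\e^{x/2}\quad\text{in (E)}.
\]
The continuation $\tilde\xi$ of $\xi$ from the far positive axis satisfies $\dd\tilde\xi=-\ii(1+o(1))\dd X$. The positive axis is $\arg X=\pi/4$, and the far part of $L$ is $\arg X=-\pi$, $0$ or $-\pi/4$. Start at a distant point of $L$. Move in the $X$-plane in the direction $\e^{-\ii\pi/4}$ until $\Re X\ge0$, then in the direction $\e^{\ii\pi/3}$ until $\arg X=\pi/4$, and then along this ray to infinity. This path is progressive, and its $\cV$ tends to zero as the starting point recedes. By Lemma~\ref{lem:LG}, $w_+$ keeps its asymptotic form at infinity on $L$.

The continuation via the positive axis differs from that along $L$ by a clockwise turn around $x_0$. This multiplies $p^{-1/2}$ by $\ii$ and replaces $\xi$ by $2\xi(x_0)-\xi$. Thus, at infinity on $L$,
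\[
w_+\simeq\ii\e^{-2\ii\xi(x_0)}p^{-\frac12}\e^{\ii\xi}.
\]

\emph{Step 4: Wronskians.} Evaluating at $x_c$, at $s$ and at infinity on $L$, respectively, we find
\[
W(w_0,g)=2\ii[1],\qquad W(w_+,g)=2\ii[1],\qquad W(w_0,w_+)=2\ii\cdot\ii\e^{-2\ii\xi(x_0)}[1].
\]
Hence $w_+=[1]w_0+\ii\e^{-2\ii\xi(x_0)}[1]g$. The eigenfunction is a multiple of $w_+-g\,w_+(s)/g(s)$, and so of $w_0+\varkappa g$ with
\begin{equation}\label{kappa}
\varkappa=\ii\e^{-2\ii\xi(x_0)}[1]-\e^{-2\ii\xi(s)}[1].
\end{equation}
In (H) and (E), the condition at $a$ gives $\varkappa=\mp\e^{-2\ii\xi(a)}[1]$; for the Neumann condition we use that $p'(a)/p(a)^2=\BigO(\eps)$. Comparison with \eqref{kappa} proves \eqref{three}.

In (C), we repeat the argument between $L$ and the negative axis, with the same $w_0$ and $g$. The turn around $x_-$ is counterclockwise, so
\[
\varkappa=-\ii\e^{-2\ii\xi(x_-)}[1]-\e^{-2\ii\xi(-s)}[1].
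\]
Equating this with \eqref{kappa} and dividing by $\ii\e^{-2\ii\xi(x_0)}$, we obtain \eqref{four}.
\end{proof}

\subsection{The actions near the vertex}

We introduce the variables
\begin{align*}
t&=s^{1+\frac\alpha2},&z&=\la s^{-\alpha},&\ell&=1&&\text{in (H), (C)},\\
t&=\e^{s/2},&z&=\la\e^{-s},&\ell&=2s&&\text{in (E)},
\end{align*}
and put $\ell_1=\ell_3=\ell$, $\ell_2=1$. The distance from the vertex is measured by
\[
h=2\max\{|\Im S_1|,|\Im S_2|\}.
\]

\begin{lemma}\label{lem:actions}
Along a remote branch, the following hold.
\begin{enumerate}[\upshape i), wide]
\item $|S_j|\to\infty$ for $j=1,2,3$.
\item There are a point $z_*$ with $\Re z_*>0$ and constants $A_j^*>0$ such that $z\to z_*$ and $S_j=t\ell_j(A_j^*+o(1))$ along every sequence of times tending to infinity with $h=\BigO(1+\log\ell)$.
\item Let $\Delta$ denote increments between two such sequences. If one of the $\Delta S_j$ is bounded, then $\Delta t=o(t)$ and, with non-real constants $\rho_1$ and $\rho_3$,
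\begin{equation}\label{two.point}
\Delta t=(\rho_j+o(1))\frac{\Delta S_j}{\ell A_j^*}+(1-\rho_j+o(1))\frac{\Delta S_2}{A_2^*},\qquad j=1,3.
\end{equation}
\item In {\rm(C)}, there is an absolute constant $c>0$ such that eventually $\Im S_3\ge c\Im S_1$ along every sequence of times with bounded $\Im S_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $z$ approaches the half-strip $\Pi=\{\Re z\ge0,\ 0\le\Im z\le1\}$. Put $B=\int_0^1\sqrt{1-y^\alpha}\,\dd y$ and
\[
A_1(z)=B\e^{-\frac{\ii\pi}{2\alpha}}z^{\frac12+\frac1\alpha}\ \text{ in (H)},\qquad
A_1(z)=\sqrt z\ \text{ in (E)},\qquad
A_1(z)=\sqrt3Bz^{\frac56}\ \text{ in (C)}.
\]
By scaling, $S_1=tA_1(z)(1+o(1))$ in (H) and $S_1=tA_1(z)$ in (C). In (E), direct integration gives
\[
S_1=tA_1(z)\big(2s+\log(4z/\ii)-2\big)+\BigO(\e^{-s}).
\]

Let $A_2(z)$ be the integral of $\sqrt{z-\ii x^\alpha}$ from the turning point to $1$; in (E), of $\sqrt{z-\ii\e^x}$ from the turning point to $0$. Then $S_2=tA_2(z)$ in (E) and (C), while $S_2=t(A_2(z)+o(1))$ for bounded $z$ in (H). We substitute $y-\ii z(1-y)$ for $x^\alpha$ or $\e^x$ and obtain, with a constant $c_\alpha>0$,
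\[
A_2(z)=c_\alpha\,\ii\,(z-\ii)^{\frac32}\int_0^1y^{\frac12}\big(y-\ii z(1-y)\big)^{\frac1\alpha-1}\dd y.
\]
For $z\in\Pi$, the argument of the integrand lies in $[0,\pi/2]$. So $A_2\ne0$ on $\Pi\setminus\{\ii\}$ and $\Im A_2(0)<0$. If $\Re z>0$, then $\arg A_2\in(-\pi/4,\pi)$ for $\Im z<1$, and $\Im A_2>0$ for $\Im z=1$. Differentiating $tA_2(z)$ in $s$ at fixed $\la$, we get
\begin{equation}\label{A2.ode}
\Big(1+\frac\alpha2\Big)A_2-\alpha zA_2'=\sqrt{z-\ii}\ \text{ in (H), (C)},\qquad
\frac12A_2-zA_2'=\sqrt{z-\ii}\ \text{ in (E)}.
\end{equation}
In (C) and (E), respectively, with $w=\sqrt{1-\ii/z}$,
\begin{equation}\label{A2.expl}
A_2=\int_0^1\sqrt{z-\ii x^3}\,\dd x-B\e^{-\frac{\ii\pi}6}z^{\frac56},\qquad
A_2=\sqrt z\Big(2w-2\log(1+w)-\log\frac z\ii\Big).
\end{equation}
In both cases $\Im A_2\to+\infty$ as $z\to\infty$ in $\Pi$.

i) The claim for $S_1$ follows from the formulas above, and that for $S_3$ from $\Re p\gs\sqrt{\Re\la}$. For $S_2$ we pass to a sequence along which $z$ has a limit in $\Pi\cup\{\infty\}$. If the limit is finite and different from $\ii$, we use $A_2\ne0$. If it is $\infty$, we use \eqref{A2.expl} in (E) and (C), and $|S_3|\ls s|\la|^{1/2}=o(|S_1|)$ in (H). If it is $\ii$, then $Q'=Q'(s)(1+o(1))$ between $x_0$ and $s$. Therefore
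\[
|S_2|\approx\frac{|\la-Q(s)|^{3/2}}{|Q'(s)|}\gs\frac1\eps.
\]

ii) In (H), boundedness of $\Im S_1$ forces $\arg z\to\theta_*:=\pi/(\alpha+2)$. Hence $z$ is bounded and $\Im A_2(z)\to0$. In (E) and (C), $\Im A_2(z)\to0$ keeps $z$ in a fixed compact subset of $\Pi\setminus\{0\}$, and then the bound on $\Im S_1$ gives $\arg z\to\theta_*:=0$. So every limit point of $z$ is a zero of $\Im A_2$ on the part of the ray $\arg z=\theta_*$ lying in $\Pi$.

On this part, $\Im A_2$ is negative at the beginning and positive at the end. At each zero we have $\Im z<1$, so $\Im(zA_2')>0$ by \eqref{A2.ode}. Hence there is exactly one zero $z_*$, and $A_2(z_*)>0$. Put $A_3=A_1+A_2$ in (H), $A_3=A_1$ in (E), and $A_3=\int_{-1}^1\sqrt{z-\ii x^3}\,\dd x$ in (C). The claim follows with $A_j^*=A_j(z_*)$.

iii) The relation $\Delta t=o(t)$ follows from ii). As functions of $(t,z)$, with $z$ near $z_*$, the actions satisfy
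\[
\partial_tS_j=\ell_j(A_j+o(1)),\qquad\partial_zS_j=t\ell_j(A_j'+o(1)).
\]
In (E) and (C), this is read off from the formulas. In (H), the second relation follows from Cauchy's estimates. The first then follows from \eqref{A2.ode}, because $\partial_sS_1=0$ and $\partial_sS_2=p(s)$ at fixed $\la$. Integrating along a segment and writing $d_j=z_*A_j'(z_*)/A_j^*$, we get
\[
\frac{\Delta S_j}{\ell_jA_j^*}=(1+o(1))\Delta t+(d_j+o(1))\frac{t\Delta z}{z_*}.
\]
Here $d_1>0$ and $\Im d_2>0$. The number $d_3$ is positive in (E) and (C), and it is a proper convex combination of $d_1$ and $d_2$ in (H). Thus $d_j/d_2\notin\R$ for $j=1,3$. Eliminating $\Delta z$ gives \eqref{two.point} with $\rho_j=d_2/(d_2-d_j)$.

iv) As in ii), $z$ eventually lies in a fixed compact subset of $\Pi\setminus\{0\}$. There $\Im S_1\ls t\Im z$, while $\Im S_3\gs t\Im z$ by \eqref{S3.der}.
\end{proof}

The next lemma expresses that a branch which has moved out along an edge of the graph cannot come back.

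\begin{lemma}\label{lem:conf}
For a remote branch, there are a constant $K$ and arbitrarily large $s_0$ such that $h\le K+\log\ell(s_0)$ on $[s_0,2s_0]$.
\end{lemma}
\begin{proof}
Let $M$ be large and suppose that $h\ge M$ at a late time. Then we are in one of the following situations.
\[
\begin{array}{l|l|c|c}
\text{(H), (E)}&\text{(C)}&I&J\\ \hline
|v|\le\e^{-M}&|v|\le\e^{-M}&S_1&S_2\\
\max\{|u|,|v|\}\ge\e^{M}&|v|\ge\e^{M}&S_3&S_2\\
|u|\le\e^{-M}&|\log|v||<M\le2\Im S_1&S_2&S_1
\end{array}
\]
Put $\delta_M=\e^{-M}+\eps$ in (H) and (E), and $\delta_M=\e^{-M}+\e^{-cM}+\eps$ in (C). By Proposition~\ref{prop:quant}, in each row the action $I$ lies within $\BigO(\delta_M)$ of a fixed real translate of $\pi\Z$. If moreover $h\le M+1$, then $h=2|\Im J|+\BigO(\delta_M)$. In the last two rows for (C), these claims use Lemma~\ref{lem:actions}.iv).

In the three rows, $\Im S_2$ is very negative, very positive and small, respectively. So on a time interval with $h\ge M$, neither the row nor the point of the translate of $\pi\Z$ can change. In particular $I$ is bounded on it. By Lemma~\ref{lem:actions}.i), there is thus a constant $M_0$ such that $h<M_0$ at arbitrarily large times.

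Let $s_0$ be such a time and put $M=K_0+\log\ell(s_0)$, with a large constant $K_0>M_0$. We claim that $h\le M+1$ on $[s_0,2s_0]$ if $s_0$ is large. Otherwise there are times $s_0<s_1<s_2<s_3$, with $s_2\le2s_0$, such that
\[
h(s_1)=h(s_3)=M,\qquad h(s_2)=M+1,\qquad h\ge M\text{ on }[s_1,s_3].
\]
Lemma~\ref{lem:actions}.ii) applies at these three times. In (E) it gives $\eps\ls\e^{-s/2}$ there. So in all cases $\ell(s_1)\delta_M$ is as small as we please at these times, once $K_0$ and then $s_0$ are large.

For both pairs $(s_1,s_2)$ and $(s_1,s_3)$ we have $\Delta I=\BigO(\delta_M)$. Hence \eqref{two.point} gives
\[
\Delta J=\ell_J(c_*+o(1))\Delta t+\BigO(\ell(s_1)\delta_M).
\]
Here $c_*$ is a non-real constant depending only on the row, and $\ell_J$ equals $\ell(s_1)$ if $J=S_1$ and $1$ if $J=S_2$. Up to $\BigO(\delta_M)$, $|\Im\Delta J|$ equals $1/2$ for the first pair and $0$ for the second. Taking imaginary parts, we get
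\[
\ell_J|\Im c_*|\,\big(t(s_2)-t(s_1)\big)\ge\tfrac13,\qquad
\ell_J|\Im c_*|\,\big(t(s_3)-t(s_1)\big)\le\tfrac1{10}.
\]
This contradicts $s_3>s_2$.
\end{proof}

\subsection{A vertex with three edges}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the cases {\rm(H)} and {\rm(E)}]
Take a large $s_0$ from Lemma~\ref{lem:conf} and put $\ell_0=\ell(s_0)$, $M=K+\log\ell_0$. On $[s_0,2s_0]$ we have $\e^{-M}\le|u|,|v|\le\e^M$. Since $\eps\ls\e^{-s/2}$ there in (E), \eqref{three} gives in both cases
\[
1+u=-v\big(1+o(\ell_0^{-1})\big).
\]
So along the curve $u(s)$, up to additive constants, $\log u=2\ii S_1$ and $\log(1+u)=-2\ii S_2+o(\ell_0^{-1})$. Fix a small $\delta>0$ and put $r=\delta\e^{-M}/\ell_0$. Within the distance $5r$ from a point of the curve, both logarithms vary by $\BigO(\delta/\ell_0)$.

The disc $|u|\le\e^M$ is covered by $\BigO_{K,\delta}(\ell_0^6)$ discs of radius $r$. By Lemma~\ref{lem:actions}.ii), $\Re S_2$ increases over $[s_0,2s_0]$ by an amount $\gs t(s_0)$, and $\ell_0^6=o(t(s_0))$. Hence there are two times at which $u$ lies in the same small disc, while the values of $\Re S_2$ differ by at least $1$. We close the arc between these times by a segment. The resulting curve has a non-zero winding number about $-1$.

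We approximate this curve uniformly within $r$ by a polygon in general position and apply Lemma~\ref{lem:Jordan}. The two ends of the closed subarc correspond to two times in $[s_0,2s_0]$, where points of the closing segment are assigned the time at which the arc ends. Between these times,
\[
\Delta S_1=\pi m+\BigO(\delta/\ell_0),\qquad\Delta S_2=-\pi n+\BigO(\delta/\ell_0),
\]
with $\pm(m,n)\in\{(1,0),(0,1),(1,1)\}$. Since $\Delta t$ is real, the imaginary part of \eqref{two.point} with $j=1$ reads
\[
0=\pi\Im\rho_1\Big(\frac m{\ell A_1^*}+\frac n{A_2^*}\Big)(1+o(1))+\BigO(\delta/\ell_0).
\]
As $mn\ge0$, the modulus of the first term is $\gs1/\ell_0$. For small $\delta$ this is a contradiction, so there is no remote branch.
\end{proof}

\subsection{A vertex with four edges}

In the case (C) we define real constants by
\begin{equation}\label{par}
\varpi=\frac{2A_2^*}{A_1^*},\qquad\beta+\ii\kappa=\frac{2A_2'(z_*)}{A_1'(z_*)},\qquad\omega=\varpi-\beta,\qquad\gamma=1+\beta.
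\end{equation}
By Lemma~\ref{lem:num} in the Appendix,
\begin{equation}\label{par.est}
0.76\le\kappa\le0.81,\qquad1.07\le\omega\le1.14,\qquad1.08\le\varpi\le1.14,\qquad|\beta|\le0.07.
\end{equation}

\begin{lemma}\label{lem:model}
Let $\varphi\in\R$ and
\[
F(\Lambda,\tau)=\cos\Lambda+\e^{\kappa(\Lambda-\tau)}\cos\Theta,\qquad\Theta=\gamma\Lambda+\omega\tau+\varphi.
\]
There is no continuous $\Lambda:\R\to\C$ such that $\Im\Lambda\ge0$, $\Lambda(\tau)-\tau$ is bounded and $F(\Lambda(\tau),\tau)=0$ for all $\tau$.
\end{lemma}
\begin{proof}
Suppose that $\Lambda$ is such a function and put $\eta=\Im\Lambda$. At a zero of $F$ with $\cos\Lambda\neq0$, we have
\[
\partial_\tau F=N\cos\Lambda,\qquad\partial_\Lambda F=-D\cos\Lambda,
\]
where
\[
N=\kappa+\omega\tan\Theta,\qquad D=\kappa+\tan\Lambda-\gamma\tan\Theta.
\]
If $D\ne0$, the zero is simple and $\Lambda'=N/D$.

We first show that $\eta<3/2$ at all times. If $\eta\ge3/2$, then $\Im\Theta=\gamma\eta\ge1.39$. Since $|\tan w-\ii|\le2/(\e^{2\Im w}-1)$, both tangents are within $0.14$ of $\ii$. Hence
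\[
|N-\kappa-\ii\omega|\le0.16,\qquad|D-\kappa|\le0.36<\kappa/2.
\]
So $\arg N\in(\pi/5,\pi/2)$, $|\arg D|<\pi/6$ and $|N|\approx|D|\approx1$. Thus $\eta'$ is bounded below by a positive constant whenever $\eta\ge3/2$. If this happened once, $\eta$ would be unbounded.

For $k\in\Z$, consider the first time $\tau$ at which $\Re\Lambda=\pi k$. Put $R=\e^{\kappa(\pi k-\tau)}$, and let $\chi\in(-\pi,\pi]$ be congruent to $\beta\pi k+\omega\tau+\varphi-\pi$ modulo $2\pi$. Then
\begin{equation}\label{H}
H_k:=\chi+\frac\omega\kappa\log R\equiv\varpi\pi k+\varphi-\pi\pmod{2\pi},
\end{equation}
and the equation $F=0$ becomes
\begin{equation}\label{line}
R\cos\chi\cosh\gamma\eta=\cosh\eta\cos\kappa\eta,\qquad R\sin\chi\sinh\gamma\eta=\cosh\eta\sin\kappa\eta.
\end{equation}

If $\eta=0$, then $|\chi|<\pi/2$ and $R=1/\cos\chi$. Hence $H_k\ge\chi+\omega\chi^2/(2\kappa)\ge-\kappa/(2\omega)$. The line is reached from the left, so either $D=0$ or
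\[
\Lambda'=\frac{\kappa+\omega\tan\chi}{\kappa-\gamma\tan\chi}\ge0.
\]
In both cases $-\kappa/\omega\le\tan\chi\le\kappa/\gamma$. Since $\omega\ge\gamma$, this gives $R^2\le1+\kappa^2/\gamma^2$.

If $0<\eta<3/2$, then $\kappa\eta<\pi/2$. So \eqref{line} gives $0<\chi<\pi/2$ and
\[
R^2=\frac{\cosh^2\eta}{\cosh^2\gamma\eta}\Big(1+\frac{\sin^2\kappa\eta}{\sinh^2\gamma\eta}\Big).
\]
It follows that $-\frac32|\beta|\le\log R\le\frac32|\beta|+\frac12\log(1+\kappa^2/\gamma^2)$.

By \eqref{par.est}, we have $\omega/\kappa\le1.5$ and $\frac12\log(1+\kappa^2/\gamma^2)\le0.283$. In both cases we conclude that
\[
-0.38\le H_k\le2.16,\qquad k\in\Z.
\]
Therefore $|H_{k+1}-H_k|\le2.54$. But by \eqref{H} this difference is congruent to $\varpi\pi\in[3.39,3.59]$, whose distance from $2\pi\Z$ exceeds $2.69$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the case {\rm(C)}]
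On the intervals $[s_0,2s_0]$ of Lemma~\ref{lem:conf}, both $\Im A_1(z)$ and $\Im A_2(z)$ are $\BigO(1/t)$. Since $A_2'(z_*)/A_1'(z_*)\notin\R$, these two functions are local coordinates near $z_*$. So $z-z_*=\BigO(1/t)$. Put $\tau=A_1^*t$ and $\Lambda=S_1$. Then $\Lambda-\tau$ is bounded and $\Im\Lambda\geq0$. Taylor's formula and the identity $A_3(z)=A_1(z)+A_2(z)+\ov{A_2(\ov z)}$ give
\[
2S_2=\varpi\tau+(\beta+\ii\kappa)(\Lambda-\tau)+o(1),\qquad S_3=\gamma\Lambda+\omega\tau+o(1).
\]
Multiplying \eqref{four} by $\frac12\e^{-\ii\Lambda}$, we obtain
\[
\cos\Lambda+\e^{\kappa(\Lambda-\tau)}\sin(\gamma\Lambda+\omega\tau)=o(1).
\]

The lengths of the corresponding $\tau$-intervals tend to infinity. Choose points $\tau_n\in2\pi\Z$ near their centres. After passing to a subsequence, $(\gamma+\omega)\tau_n-\pi/2$ converges to some $\varphi$ modulo $2\pi$. The functions $\Lambda_n(\tau)=\Lambda(\tau+\tau_n)-\tau_n$ are locally uniformly bounded, and $F(\Lambda_n(\tau),\tau)\to0$ locally uniformly.

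These functions are also equicontinuous. Indeed, for a given $\tau'$, the zeros of $F(\cdot,\tau')$ in a bounded set can be covered by arbitrarily small discs with disjoint closures. For $\tau$ near $\tau'$ and large $n$, the continuous function $\Lambda_n$ takes values in these discs, so it stays in one of them. By the Arzel\`a--Ascoli theorem, a subsequence converges to a function which Lemma~\ref{lem:model} excludes. Hence there is no remote branch.
\end{proof}

\section{Examples}\label{sec:ex}

The Airy eigenvalues are unique by Theorem~\ref{thm:Airy}, so the remainder estimates of \cite[Sec.~6]{SS} apply to all diverging branches in the examples treated there.

\begin{example}[Radial potentials on annuli]
For $-\Delta+\ii|x|^\alpha$, $\alpha\ge1$, on $\{1<|x|<s\}$, each radial part has the potential $\ii r^\alpha+c_mr^{-2}$. This is the case (H) with $a=1$. Every branch of a radial part either converges to an eigenvalue of the exterior problem or satisfies, for some $k$,
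\begin{equation}\label{la.power}
\la(s)=\ii s^\alpha+(\alpha s^{\alpha-1})^{\frac23}\big(\ov{\nu_k}+o(1)\big).
\end{equation}
For $\alpha=2$ we obtain \eqref{dich.intro}.\hfill$\blacksquare$
\end{example}

\begin{example}[Even powers]
For $Q(x)=\ii|x|^\alpha$, $\alpha\ge1$, on $(-s,s)$, the spectrum is the union of the spectra of two problems (H) on $(0,s)$, with the Dirichlet and the Neumann condition at $0$. These spectra are disjoint, since a non-trivial solution vanishing at $s$ cannot satisfy both conditions. So every branch belongs to one of the two problems. For each $k$ there are eventually exactly two branches of the form \eqref{la.power}, and all other branches converge.\hfill$\blacksquare$
\end{example}

\begin{example}[Imaginary Airy and cubic operators]
For $Q(x)=\ii x$ on $(-s,s)$, a translation turns $T_s+\ii s$ into the case (H) on $(0,2s)$. Hence every branch has the form $\nu_k-\ii s+o(1)$ or $\ov{\nu_k}+\ii s+o(1)$, in agreement with \cite{ST2}. For $Q(x)=\ii x^3$, every branch which does not converge to an eigenvalue of the imaginary cubic oscillator is eventually
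\[
\ii s^3+(3s^2)^{\frac23}\big(\ov{\nu_k}+o(1)\big)
\]
or its complex conjugate.\hfill$\blacksquare$
\end{example}

\begin{example}[Exponential potential]
For $Q(x)=\ii\e^x$ on $(-s,s)$, every branch either tends to $0$ or has the form $\ii\e^s+\e^{2s/3}(\ov{\nu_k}+o(1))$.\hfill$\blacksquare$
\end{example}

\appendix
\section{The constants for the cubic potential}

\begin{lemma}\label{lem:num}
The constants \eqref{par} satisfy \eqref{par.est}.
\end{lemma}
\begin{proof}
Here $B=\Gamma(\frac13)\Gamma(\frac32)/(3\Gamma(\frac{11}6))=0.84130\ldots$ The beta integral and the reflection formula give
\[
\int_0^\infty\big(\sqrt{y^3+1}-y^{\frac32}\big)\dd y=\frac{\Gamma(\frac13)\Gamma(-\frac56)}{3\Gamma(-\frac12)}=2B.
\]
For $0<w<1$, we write $\int_0^1(\sqrt{x^3+w}-x^{3/2})\dd x$ as $\int_0^\infty-\int_1^\infty$ and expand the last integrand in powers of $w$. We continue the result analytically to $w=\ii z$ and insert it in \eqref{A2.expl}. For $0<z<1$ this yields
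\[
A_2(z)=G(z)+\e^{\frac{\ii\pi}3}A_1(z),\qquad G(z)=\e^{-\frac{\ii\pi}4}\sum_{k=0}^\infty\binom{1/2}k\frac{(\ii z)^k}{\frac52-3k}.
\]
For $0<z\le0.36$, the series equals
\[
\frac25-\ii z-\frac{z^2}{28}+\frac{\ii z^3}{104}
\]
with an error of at most $\frac5{128\cdot9.5}\cdot\frac{0.36^4}{0.64}<1.1\cdot10^{-4}$. This gives the following values, each with an error below $2\cdot10^{-4}$.
\[
\begin{array}{c|ccccc}
z&A_1&\Re\sqrt{z-\ii}&-\Im\sqrt{z-\ii}&\Re G&\Im A_2\\ \hline
0.34&0.5930&0.8355&0.5984&0.0398&-0.0065\\
0.36&0.6220&0.8435&0.5928&0.0253&\phantom{-}0.0048
\end{array}
\]
By the last column, $0.34<z_*<0.36$. The functions in the first three columns and the polynomial approximating $\Re G$ are monotone on this interval. From \eqref{A2.ode} and $3zA_1'=\frac52A_1$ we get
\[
\omega-\ii\kappa=\frac{4\sqrt{z_*-\ii}}{5A_1^*},\qquad\varpi=1+\frac{2\Re G(z_*)}{A_1^*}.
\]
The table now gives $\kappa\in[0.76,0.81]$, $\omega\in[1.07,1.14]$ and $\varpi\in[1.08,1.14]$. Hence $|\beta|=|\varpi-\omega|\le0.07$.
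\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Almog}
{\sc Almog, Y.}
The stability of the normal state of superconductors in the presence of electric currents.
{\em SIAM J. Math. Anal. 40} (2008), 824--850.

\bibitem{AH}
{\sc Almog, Y., and Henry, R.}
Spectral analysis of a complex Schr\"odinger operator in the semiclassical limit.
{\em SIAM J. Math. Anal. 48} (2016), 2962--2993.

\bibitem{ABM}
{\sc Arnaiz, V., Bony, J.-F., and Michel, L.}
Semiclassical Schr\"odinger operators with purely imaginary potential.
arXiv:2607.07301, 2026.

\bibitem{AS}
{\sc Arnal, A., and Siegl, P.}
Resolvent estimates for one-dimensional Schr\"odinger operators with complex potentials.
arXiv:2203.15938, 2022.

\bibitem{BHHR}
{\sc Beauchard, K., Helffer, B., Henry, R., and Robbiano, L.}
Degenerate parabolic operators of Kolmogorov type with a geometric control condition.
{\em ESAIM Control Optim. Calc. Var. 21} (2015), 487--512.

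\bibitem{BJ}
{\sc Bender, C.~M., and Jones, H.~F.}
WKB analysis of $\mathcal{PT}$-symmetric Sturm--Liouville problems. II.
arXiv:1203.5702, 2012.

\bibitem{BST}
{\sc B\"ogli, S., Siegl, P., and Tretter, C.}
Approximations of spectra of Schr\"odinger operators with complex potentials on $\R^d$.
{\em Comm. Partial Differential Equations 42} (2017), 1001--1041.

\bibitem{BM}
{\sc Brown, B.~M., and Marletta, M.}
Spectral inclusion and spectral exactness for PDEs on exterior domains.
{\em IMA J. Numer. Anal. 24} (2004), 21--43.

\bibitem{GS}
{\sc G\"unther, U., and Stefani, F.}
IR-truncated $\mathcal{PT}$-symmetric $ix^3$ model and its asymptotic spectral scaling graph.
arXiv:1901.08526, 2019.

\bibitem{Olver}
{\sc Olver, F.~W.~J.}
{\em Asymptotics and Special Functions}.
Academic Press, New York, 1974.

\bibitem{Red}
{\sc Redparth, P.}
Spectral properties of non-self-adjoint operators in the semi-classical regime.
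arXiv:math/0003044, 2000.

\bibitem{SS}
{\sc Semor\'adov\'a, I., and Siegl, P.}
Diverging eigenvalues in domain truncations of Schr\"odinger operators with complex potentials.
arXiv:2107.10557, 2021.

\bibitem{Shk}
{\sc Shkalikov, A.~A.}
Spectral portraits of the Orr--Sommerfeld operator with large Reynolds numbers.
{\em J. Math. Sci. 124} (2004), 5417--5441.

\bibitem{ST1}
{\sc Shkalikov, A.~A., and Tumanov, S.~N.}
The limit spectral graph in the semi-classical approximation for the Sturm--Liouville problem with a complex polynomial potential.
arXiv:1603.08905, 2016.

\bibitem{ST2}
{\sc Shkalikov, A.~A., and Tumanov, S.~N.}
The complex Airy operator as explicitly solvable $\mathcal{PT}$-symmetrical model.
arXiv:2112.03743, 2021; see also arXiv:1707.08210.

\end{thebibliography}
}

\end{document}
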